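\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\dBM}{d_{\rm BM}}
\DeclareMathOperator{\Int}{Int}
\numberwithin{equation}{section}

\title{Symmetry and chaos in coarse symplectic Banach--Mazur geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct star-shaped domains in $\bR^4$ that are arbitrarily far, in the coarse symplectic Banach--Mazur distance, from every Liouville domain with a circle symmetry, and in particular from every autonomous tube. We determine this distance up to an additive constant. The reason is dynamical: every Liouville domain in a large ball around one of our examples carries a link of closed Reeb orbits whose complement has positive simplicial volume. Combined with the existence of Birkhoff sections, this shows that these balls consist of domains of positive topological entropy. Thus two symplectic embeddings, with no compatibility between them, can force chaos. The proof rests on a rigidity property of embeddings between thin planar Lefschetz fibrations.
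\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The symplectic Banach--Mazur distance of Ostrover and Polterovich turns the symplectic embedding problem into metric geometry. A basic question is how much of the Reeb dynamics on the boundary of a domain this geometry remembers. We first fix notation. For a Liouville domain $(W,\lambda_W)$ and $C\ge1$, let $\frac1CW$ be the image of $W$ under the Liouville flow at time $-\ln C$. It is a copy of $(W,\frac1C\lambda_W)$. A \emph{Liouville embedding} $\varphi\colon W\hookrightarrow V$ is an embedding for which $\varphi^*\lambda_V-\lambda_W$ is exact. The \emph{coarse} distance is
\[
\dBM(W,V)\coloneqq\inf\left\{\ln C\ge 0\ \middle|\ \tfrac1CW\hookrightarrow V\text{ and }\tfrac1CV\hookrightarrow W\right\}.
\]
The \emph{fine} distance $d_{\rm SBM}\ge\dBM$ imposes an additional unknottedness condition on the embeddings \cite{SZ21,Ush22}. Barcodes of symplectic homology are stable under $d_{\rm SBM}$. The coarse distance is much more flexible: Usher \cite{Ush22} found domains that converge to an ellipsoid in $\dBM$ and go to infinity in $d_{\rm SBM}$. All our lower bounds are for $\dBM$, so they hold for both distances.

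Polterovich and Shelukhin \cite{PS16} showed that Hamiltonian diffeomorphisms can be arbitrarily far from autonomous ones in Hofer's metric. Feng and Zhang \cite{FZ26} proposed the analogous problem for domains: bound from below the distance from a Liouville domain to all domains with a prescribed symmetry. Their motivating family consists of the tubes
\[
W_H=\{(w,z)\in W\times\bC\mid \pi|z|^2\le H(w)\}
\]
of autonomous Hamiltonians $H$, which are invariant under rotation of $z$.

Hutchings \cite{Hut24} and Barut--Ginzburg \cite{BG25} found obstructions to an open domain being symplectomorphic to a toric one. Large coarse distances are known from capacities, volume and the shape invariant; see Hermann's example as discussed in \cite{Ush22}, and \cite{CGH23,DGRZ23,HZ26}. These examples are themselves toric. In this paper we solve the problem of \cite{FZ26} for circle symmetries in dimension four, using an invariant of the Reeb dynamics.

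\subsection{Thin Lefschetz fibrations}

Let $P$ be a sphere with $m\ge3$ open disks removed. Let $c_1,\dots,c_r\subset\Int P$, with $r\ge1$, be simple closed curves, none of which bounds a disk in $P$. Let
\[
p\colon E\to\bC
\]
be the Lefschetz fibration with fiber $P$ and these vanishing cycles. Its monodromy $\phi$ is the product of the positive Dehn twists $\tau_{c_j}$. Denote the mapping torus of $\phi$ by $T_\phi$.

In Section~\ref{ssec-model} we fix a standard Liouville form $\lambda$ on $E$. Let $E_A$ be the part of $E$ over the centered disk of area $A$. Rounding the corner of $E_{2A}$ gives a Liouville domain
\[
E_A\subset X_A\subset E_{2A}.
\]
The fiber has fixed area, so $X_A$ is thin when $A$ is large. The boundary $\partial X_A$ is an open book, and $T_\phi$ is the exterior of its binding. Such forms go back to Thurston--Winkelnkemper \cite{TW75}. Their thin limit was used, for other purposes, in \cite{Wen10} and \cite{AASS23}.

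\begin{ex}\label{ex-square}
Let $P$ be a disk with four holes $h_1,\dots,h_4$, placed in cyclic order at the vertices of a square. Let $c_1$ and $c_2$ be parallel to $\partial h_1$ and $\partial h_2$. Let $c_3$ enclose $h_1$, $h_3$ and the diagonal joining them, and let $c_4$ enclose $h_2$, $h_4$ and the other diagonal. Then $X_A$ is symplectomorphic to a star-shaped domain in $\bR^4$, and $T_\phi$ is hyperbolic. This is verified in Section~\ref{ssec-model}.
\end{ex}

\subsection{Persistence of simplicial volume}

For a compact oriented manifold $N$, let $\|N\|$ be its simplicial volume relative to the boundary. For a link $L$ in a closed $3$-manifold $Y$, write $\|Y\setminus L\|$ for the simplicial volume of its exterior. This is a universal constant times the total volume of the hyperbolic pieces of the exterior. Our main result is the following.

\begin{thm}\label{thm-volume}
For every $(E,\lambda)$ as above there are constants $A_0$ and $c_0$ with the following property. Let $A\ge A_0$, and let $V$ be any four-dimensional Liouville domain with
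\[
\dBM(X_A,V)<\tfrac12\ln A-c_0 .
\]
Then $\partial V$ contains a link $L$ of closed Reeb orbits such that
\[
\|\partial V\setminus L\|\ge\|T_\phi\|.
\]
\end{thm}

No assumption is made on the topology of $V$ or on the non-degeneracy of its Reeb flow.

Here is the idea. Capping off the fibers of $E$ gives a manifold ruled by holomorphic spheres, as in Gromov \cite{Gro85} and McDuff \cite{McD90}. The two embeddings place $V$ in this manifold, with a smaller copy of $X_A$ inside $V$. That copy is embedded in an unknown way. We show that, for suitable almost complex structures, the ruling must follow its fibration, and that it contains \emph{all} nodes of the ruling. What remains after removing this copy, the singular leaves and the centers of the caps then maps to $T_\phi$. Stretching the neck along $\partial V$ turns the singular leaves into $L$.

Stretching a ruling to study Reeb flows is due to Hofer--Wysocki--Zehnder \cite{HWZ03}. Foliations by planar pages were developed by Wendl \cite{Wen10}, and counting ends of genus zero curves was used to obstruct Liouville embeddings by Ganatra--Siegel \cite{GS20}.

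\subsection{Distance to symmetric domains}

Let $\mathscr S$ be the class of connected four-dimensional Liouville domains $(V,\lambda_V)$ with a non-trivial smooth circle action preserving $d\lambda_V$. It contains the smooth star-shaped toric domains and the autonomous tubes over all connected Liouville surfaces.

\begin{thm}\label{thm-symmetry}
The star-shaped domains $X_A\subset\bR^4$ of Example~\ref{ex-square} satisfy
\[
\inf_{V\in\mathscr S}\dBM(X_A,V)=\tfrac12\ln A+O(1)\qquad\text{as }A\to\infty .
\]
\end{thm}

The upper bound is given by a round ball. So, up to a bounded error, no domain with a circle symmetry approximates $X_A$ better than a ball does.

\subsection{Topological entropy}

Let $\mathscr Z$ be the class of four-dimensional Liouville domains whose Reeb flow has zero topological entropy. A \emph{Birkhoff section} of a flow on a closed $3$-manifold is a compact immersed surface with the following properties: its boundary covers closed orbits, its interior is embedded and transverse to the flow, and it meets every orbit segment of some fixed length. We use the following recent result, and only for Theorem~\ref{thm-entropy}.

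\begin{theorem}[\cite{Bir26}]\label{thm-Birkhoff}
Every Reeb flow on a closed three-manifold has a Birkhoff section.
\end{theorem}

The reference \cite{Bir26} is a preprint. For Kupka--Smale Reeb flows the statement is a published theorem of Contreras--Mazzucchelli \cite{CM22}.

\begin{thm}\label{thm-entropy}
Let $X_A\subset\bR^4$ be as in Example~\ref{ex-square}, with $A\ge A_0$. Then every Liouville domain $V$ with $\dBM(X_A,V)<\frac12\ln A-c_0$ has a Reeb flow of positive topological entropy. Moreover,
\[
\inf_{V\in\mathscr Z}\dBM(X_A,V)=\tfrac12\ln A+O(1)\qquad\text{as }A\to\infty .
\]
\end{thm}

Robustness of positive entropy is known for Hofer's metric on surfaces \cite{CMe23,AM21}, for the $C^0$-distance on Riemannian metrics \cite{ADMM21}, and generically for the $C^0$-distance on contact forms in dimension three \cite{ADMP23}. The papers \cite{CMe23,ADMM21} also produce arbitrarily large balls of positive entropy. In those settings the two systems live on the same manifold and are compared directly. Theorem~\ref{thm-entropy} assumes only that two unrelated embeddings exist.

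\subsection{Self-packing}

The rigidity behind Theorem~\ref{thm-volume} also has a consequence that involves no dynamics.

\begin{thm}\label{thm-packing}
For every $(E,\lambda)$ as above, let $A\ge A_0$ and $1\le\Lambda<e^{-2c_0}A$. Then the images of any two Liouville embeddings $\frac1\Lambda X_A\hookrightarrow X_A$ intersect.
\end{thm}

Each image occupies only the fraction $\Lambda^{-2}$ of the volume. So star-shaped domains in $\bR^4$ have no uniform doubling property.

\begin{remark}
Our arguments are four-dimensional, and they give no uniform positive lower bound for the entropy. They also do not decide whether $X_A$ is far from all domains with a finite cyclic symmetry, another family considered in \cite{FZ26}. Theorem~\ref{thm-packing} rules out the obvious way of producing a nearby one, namely joining several copies of $X_A$.
\end{remark}

\section{Background}

\subsection{Thin Lefschetz fibrations revisited}\label{ssec-model}

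On $\bC$ put $\rho=\pi|z|^2$, $t=\frac1{2\pi}\arg z$, $\lambda_0=\rho\,dt$ and $\omega_0=d\lambda_0$. Fix a Liouville form $\beta$ on $P$.

No $c_j$ is null-homologous, so $E$ carries a $1$-form $\sigma$ making it an exact Lefschetz fibration with trivial horizontal boundary \cite[Sections 15 and 16]{Sei08}. Liouville forms on $P$ that equal $\beta$ near $\partial P$ form a convex set. By interpolating over an annulus, we may therefore assume that $\sigma$ is pulled back from $T_\phi$ outside a compact set. For large $k$ the form $d(\sigma+k\,p^*\lambda_0)$ is symplectic. After rescaling the base, we obtain $\rho_0>0$ such that the following hold.

\begin{itemize}
\item[(E1)] The form $\lambda=\sigma+p^*\lambda_0$ has symplectic differential $\omega=d\lambda$.
\item[(E2)] A neighborhood of $\partial E$ is $\mathcal N\times\bC$, where $\mathcal N$ is a collar of $\partial P$, and there $\sigma=\beta$.
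\item[(E3)] Over $\{\rho\ge\rho_0\}$ we have $E=T_\phi\times[\rho_0,\infty)$. There $\sigma$ is pulled back from $T_\phi$, and $d\sigma$ is positive on the fibers. The vector field $v$ on $T_\phi$ with $\iota_vd\sigma=0$ and $dt(v)=1$ satisfies $|\sigma(v)|\le\rho_0/2$.
\end{itemize}

Over $\{\rho\ge\rho_0\}$ the Liouville field $Y_\lambda$ satisfies
\begin{equation}\label{eq-Liouville}
d\rho(Y_\lambda)=\rho+\sigma(v)\ge\rho-\rho_0/2 .
\end{equation}
Hence, for $A\ge\rho_0$, it points out of both faces of $E_{2A}=\{\rho\le2A\}$, and $X_A$ is a Liouville domain.

The connection $\ker d\sigma$ is flat over $\{\rho>\rho_0\}$. Over any disk $U$ in this region it gives a trivialization $P\times U$ that extends the one in (E2). We call the disks $\{x\}\times U$ \emph{horizontal}.

\begin{proof}[Verification of Example~\ref{ex-square}]
Let $a_j$ be the radial arc from $h_j$ to the outer boundary. The curve $c_j$ crosses $a_j$ once and misses $a_k$ for $k>j$. So $E$ arises from the trivial fibration with disk fiber by four positive stabilizations, and $\partial X_A\cong S^3$. Its contact structure is fillable, hence standard \cite{Eli92}. Thus $\partial X_A$ is strictly contactomorphic to the boundary of a star-shaped domain. By the Gromov--McDuff theorem \cite[Theorem 9.4.2]{MS12}, $X_A$ is symplectomorphic to that domain.

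The boundary twists $\tau_{c_1}$ and $\tau_{c_2}$ do not change $T_\phi$. The curves $c_3$ and $c_4$ meet in four points. Their complement consists of a quadrilateral, four bigons each containing a hole, and a collar of the outer boundary. So they are in minimal position and fill $P$. In Thurston's construction \cite{Thu88}, $\tau_{c_3}\tau_{c_4}$ corresponds to
\[
\begin{pmatrix}1&4\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-4&1\end{pmatrix},
\]
which has trace $-14$. Hence $\phi$ is pseudo-Anosov, and $T_\phi$ is hyperbolic by Thurston's hyperbolization theorem \cite{Ota96}.
\end{proof}

\subsection{Holomorphic rulings}\label{ssec-ruling}

Cap off $P$ with $m$ disks $\Delta_i$ centered at points $o_i$, and extend $d\beta$ to an area form on the resulting sphere. Let $a$ be its total area. Using (E2), we obtain a symplectic manifold
\[
(M,\omega_M),\qquad M=E\cup\bigcup_{i=1}^m(\Delta_i\times\bC),
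\]
with a proper Lefschetz fibration $\bar p\colon M\to\bC$. The fiber class $[F]$ has area $a$. Put $S_i=\{o_i\}\times\bC$ and $S=\bigcup_iS_i$. The form $\lambda$ extends to a primitive $\lambda_M$ of $\omega_M$ on $M\setminus S$.

Fix $A\ge\rho_0$. Call an $\omega_M$-compatible almost complex structure $J$ \emph{admissible} if each $S_i$ is $J$-holomorphic and $\bar p$ is holomorphic over $\{\rho>3A\}$. A \emph{leaf} of $J$ is the image of a genus zero $J$-holomorphic stable map in the class $[F]$.

The next lemma is a version of the results of \cite{Gro85,McD90}. We include the proof because $J$ will not be generic. The tools used are all in \cite{MS12}.

\begin{lemma}\label{lem-ruling}
Let $J$ be admissible.
\begin{enumerate}
\item Every point of $M$ lies on exactly one leaf. Each leaf is a tree of embedded spheres of multiplicity one, joined at transverse nodes. It meets each $S_i$ exactly once.
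\item Let $f\colon M\to S_1\cong\bC$ send each leaf to its point on $S_1$, and write $F_w=f^{-1}(w)$. Then $f$ is continuous and proper. It is a smooth sphere bundle away from a finite set $\Sigma\subset\bC$, over which the leaves are singular.
\item The singular leaves have $r$ nodes in total.
\item If $u$ is a map of a disk to $M$ whose boundary misses $F_w$, then $u\cdot F_w$ equals, up to sign, the winding number of $f\circ u|_{\partial}$ around $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the maximum principle, a leaf that meets $\{\rho>3A\}$ is a fiber of $\bar p$. All other leaves lie in a fixed compact set, so Gromov compactness applies. For a generic perturbation of $J$ in $\{\rho\le 3A\}$, the evaluation map of spheres in the class $[F]$ has a well-defined degree. This degree is one, as is seen over $\{\rho>3A\}$. Letting the perturbation tend to zero gives a leaf through every point.

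Let $C_1,\dots,C_k$ be the non-constant components of a stable map in the class $[F]$. The form $\omega_M$ is exact on each $S_i$ and on $M\setminus S$. So each $C_j$ meets $S$ and is not contained in it. Since $[F]\cdot S_i=1$, positivity of intersections shows that the $C_j$ are simple and distinct. Sum their adjunction formulas and use $c_1([F])=2$ and $[F]^2=0$. This gives
\[
\sum_{i<j}C_i\cdot C_j+\sum_j\delta(C_j)=k-1,
\]
where $\delta(C_j)\ge0$ vanishes exactly when $C_j$ is embedded. The curve is connected, so it is a tree as claimed.

We have $C_j\cdot[F]=0$, since $C_j$ misses a distant fiber. So $C_j$ is either a component of a given leaf or disjoint from it. By connectedness, two leaves are equal or disjoint. This proves (1).

Continuity and properness of $f$ follow from Gromov compactness. By automatic transversality, a neighborhood of a smooth leaf is smoothly foliated by leaves. A component of a singular leaf has negative square. Such components in distinct leaves are orthogonal, hence linearly independent in $H_2(M)$. So $\Sigma$ is finite, which proves (2).

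A leaf with $\nu$ nodes has Euler characteristic $2+\nu$. Computing the compactly supported Euler characteristic of $M$ once with $f$ and once with $\bar p$ proves (3).

Statement (4) is clear for $w\notin\Sigma$. Both sides are locally constant in $w$, the intersection number by Gromov compactness. So (4) holds for all $w$.
\end{proof}

\subsection{Simplicial volume and braids}\label{ssec-volume}

We use the following facts about compact oriented manifolds; see \cite{Gro82}, \cite[Chapter 6]{Thu79} and \cite{BBFIPP14}.

\begin{itemize}
\item[(V1)] If $N'$ is connected and there is a map $(N,\partial N)\to(N',\partial N')$ of degree $d$, then $\|N\|\ge|d|\,\|N'\|$.
\item[(V2)] Simplicial volume is subadditive when $3$-manifolds with toral boundary are glued along boundary tori. The tori need not be incompressible.
\item[(V3)] It vanishes on Seifert fibered manifolds, including solid tori, and hence on graph manifolds.
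\item[(V4)] It is positive on surfaces of negative Euler characteristic, and on $3$-manifolds whose interior is hyperbolic of finite volume.
\end{itemize}

Call a braid \emph{periodic} if some positive power of it is a power of the full twist. The exterior of a closed periodic braid in its solid torus is finitely covered by the product of a surface and a circle. So it has zero simplicial volume. The next two lemmas give two situations in which links near closed orbits are built from such braids.

\begin{lemma}\label{lem-ends}
Let $V$ be a four-dimensional Liouville domain with non-degenerate boundary $Y$. Let $\Gamma_\infty$ be the image of a finite energy holomorphic curve in the completion $V\cup([0,\infty)\times Y)$, for an almost complex structure that is cylindrical on the end. Let $L$ be the link of simple orbits underlying its asymptotic limits. For large $s$, the curve $\Gamma_\infty$ is smooth along $\{s\}\times Y$ and meets it transversely in a link $L_s$ with
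\[
\|Y\setminus L_s\|\le\|Y\setminus L\| .
\]
\end{lemma}

\begin{proof}
We use Siefring's description of the ends \cite[Section 2]{Sie08}. In a neighborhood $\bR/\bZ\times D$ of a component $\gamma$ of $L$, the set $L_s$ is a closed braid. Its strands $u_i(s,\vartheta)$ have a common period $q$ in $\vartheta$, and for $i\ne j$,
\[
u_i(s,\vartheta)-u_j(s,\vartheta)=e^{\mu_{ij}s}\bigl(e_{ij}(\vartheta)+o(1)\bigr)\qquad(s\to\infty).
\]
Here $e_{ij}\neq0$ is an eigenfunction, with eigenvalue $\mu_{ij}<0$, of the suitably normalized asymptotic operator of $\gamma^q$. Eigenfunctions solve a linear first order equation. So evaluation at any $\vartheta$ is injective on each eigenspace.

Let $\mu=\max\mu_{ij}$. Group the strands $i$ and $j$ together if $\mu_{ij}<\mu$. For large $s$ the groups lie in disjoint thin tubes. Over $0\le\vartheta\le q$, the braid formed by the cores of these tubes is isotopic to one formed by finitely many elements of the $\mu$-eigenspace. This is the motion of a finite set under a loop of injective linear maps to $\bR^2$, so it is a power of the full twist. Thus the cores form a periodic braid.

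Repeat this argument inside each tube. By (V2), the exterior of $L_s$ in $\bR/\bZ\times D$ has zero simplicial volume. Gluing these exteriors to the exterior of $L$ proves the inequality.
\end{proof}

\begin{lemma}\label{lem-limit}
Let $\alpha_k\to\alpha$ be a $C^\infty$-convergent sequence of contact forms on a closed $3$-manifold $Y$. Let $L_k$ be links of closed Reeb orbits of $\alpha_k$ with uniformly bounded total period. Then there is a link $L$ of closed Reeb orbits of $\alpha$ such that $\|Y\setminus L_k\|\le\|Y\setminus L\|$ for infinitely many $k$.
\end{lemma}

\begin{proof}
Pass to a subsequence so that the components of $L_k$ converge to covers of simple closed orbits of $\alpha$. Let $L$ be the union of these simple orbits. By (V2), it suffices to show that $L_k$ is a periodic braid near each component $\gamma$ of $L$, for large $k$.

Choose coordinates $(\vartheta,u)\in\bR/\bZ\times D$ near $\gamma$, and parametrize all orbits by $\vartheta$. The strands of $L_k$ have a common period $q$ independent of $k$. We may assume that there are at least two strands. Let $\Phi_\vartheta$ be the linearized flow along $\gamma$. Any two strands satisfy
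\[
u(\vartheta)-u'(\vartheta)=\bigl(\Phi_\vartheta+o(1)\bigr)\bigl(u(0)-u'(0)\bigr)\qquad(0\le\vartheta\le q,\ k\to\infty).
\]
Take $\vartheta=q$ and put $\xi=u(0)-u'(0)$. Then $(\Phi_q-I)\xi=o(|\xi|)$. So $\Phi_q$ has eigenvalue $1$, and it is unipotent because its determinant is $1$. Hence
\[
\Psi_\vartheta\coloneqq\Phi_\vartheta\Bigl(I+\tfrac\vartheta q(\Phi_q-I)\Bigr)^{-1},\qquad 0\le\vartheta\le q,
\]
is a loop of invertible matrices, and $\Psi_\vartheta^{-1}(u(\vartheta)-u'(\vartheta))=\xi+o(|\xi|)$. The straight-line homotopy from the strands $\Psi_\vartheta^{-1}u(\vartheta)$ to the constants $u(0)$ therefore has no collisions. So the $q$-th power of the braid is a power of the full twist.
\end{proof}

\section{Proof of Theorem~\ref{thm-volume}}

Fix $R>5$ with $\pi(R-5)^2>\rho_0$, and set
\[
A_0=\max\{2\rho_0,\ \pi(R+6)^2\},\qquad c_0=\tfrac12\ln(2a).
\]
Let $A\ge A_0$. Throughout this section, $\iota\colon E_A\to\Int E_{2A}\subset M$ is an embedding such that
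\begin{equation}\label{eq-iota}
\Lambda\,\iota^*\lambda_M-\lambda\ \text{ is exact},\qquad 0<\Lambda<\frac{A}{2a}.
\end{equation}
We identify $E_A$ with its image. From now on $p$, $\lambda$, $\omega$ and the horizontal disks refer to this \emph{embedded copy}. The objects $S$, $\lambda_M$, $\omega_M$ and the leaves refer to $M$. By \eqref{eq-iota}, every leaf $F$ satisfies
\begin{equation}\label{eq-area}
\int_{F\cap E_A}\omega\le\Lambda a<A-\rho_0 .
\end{equation}

\subsection{Leaves follow the embedded fibration}

Write a component of the collar $\mathcal N$ as $(1-\delta,1]\times\bR/\ell\bZ$, with $\delta<1$ and $\beta=s\,d\theta$. Put
\[
x=\sqrt{\ell(1-s)/\pi}\;e^{-2\pi i\theta/\ell}.
\]
This identifies the collar minus $\partial P$ with a punctured disk carrying the standard area form. Choose $\epsilon_0$ so that each of these $m$ punctured disks contains $\{0<|x|<3\epsilon_0\}$.

For $0<\epsilon\le2\epsilon_0$, let $P^\epsilon\subset P$ and $E^\epsilon\subset E_A$ be the compact sets obtained by deleting $\{|x|<\epsilon\}$. Write $E^\epsilon|_U$ for the part over $U\subset\bC$, and put
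\[
D_j=\{|z|\le R+j\},\qquad \bA_j=\{R-j\le|z|\le R+j\}.
\]

Fix an $\omega$-compatible almost complex structure $\check J$ on the open manifold $\Int E_A$ with two properties.
\begin{itemize}
\item On the collar it is the standard structure in the coordinates $(x,z)$.
\item Over $\{\rho>\rho_0\}$, the fibers, the horizontal disks and $p$ are holomorphic.
\end{itemize}
It does not extend to the horizontal boundary. However, its restriction to any compact set extends to an admissible structure on $M$.

A \emph{sheet} in $E^\epsilon$ is the graph of a smooth map $P^\epsilon\to U$ in the flat trivialization, where $U\subset\{\rho_0<\rho<A\}$ is a round disk of diameter less than $\frac12$.

\begin{lemma}\label{lem-sheet}
There is a compact set $K\subset\Int E_A$, containing a neighborhood of $E^{\epsilon_0}|_{D_5}$, with the following property. Let $J$ be admissible and equal to $\check J$ on $K$, and let $\epsilon\in[\epsilon_0,2\epsilon_0]$. If a leaf $F$ meets $E^\epsilon|_{\bA_4}$, then $F\cap E^\epsilon|_{\bA_5}$ is a single sheet. Each of the $m$ components of its complement in $F$ contains exactly one point of $S$.
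\end{lemma}

\begin{proof}
It suffices to treat $\epsilon=\epsilon_0$. Suppose that the statement fails. Then there are admissible structures $J_n$, equal to $\check J$ on an exhausting sequence of compact sets, and leaves $F_n$ of $J_n$ that violate it.

\smallskip
\emph{Step 1: the limit consists of fibers.}
Let $\bA=\{\rho_0<\rho<A\}$. Holomorphic curves of bounded area in a symplectic $4$-manifold have a subsequence that converges to a holomorphic curve, both as currents and as point sets on compact subsets \cite[Proposition 3.3]{Tau98}. By \eqref{eq-area} and a diagonal argument, we may assume that the parts of $F_n$ in $\Int E_A$ over $\bA$ converge to a proper $\check J$-holomorphic curve $F_\infty$. Its area is less than $A-\rho_0$.

Compactify the fibers by adding the $m$ points $x=0$. Near them, $F_\infty$ is a complex analytic curve of finite Euclidean area in $\{x\neq0\}$. By Bishop's theorem \cite{Bis64}, its closure is analytic. The map $p$ is proper and holomorphic on each irreducible component of the closure. If it were non-constant on a component, that component would cover $\bA$ and have area at least $A-\rho_0$. So $F_\infty$ is a finite union of fibers.

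Surround their base points by disjoint closed round disks $U_j\subset\bA$ of diameter less than $\frac12$, and put $U=\bigcup U_j$. For large $n$, the part of $F_n$ in $E^{\epsilon_0/2}|_{\bA_5\cup U}$ lies over $\Int U$. Moreover, the integral of $p^*\omega_0$ over this part tends to zero.

\smallskip
\emph{Step 2: a cut with positive action.}
The functions $x$ and $p$ are holomorphic on the part of $F_n$ in the collar. The coarea formula and the Cauchy--Schwarz inequality give
\[
\int_{\epsilon_0/2}^{\epsilon_0}\Bigl(\int_{F_n\cap\{|x|=\eta\}\cap p^{-1}(U)}|dp|\Bigr)d\eta
\le(\Lambda a)^{1/2}\Bigl(\int_{F_n\cap E^{\epsilon_0/2}|_U}p^*\omega_0\Bigr)^{1/2}\longrightarrow0 .
\]
Choose regular values $\eta_n\in(\epsilon_0/2,\epsilon_0)$ of $|x|$ on $F_n$, avoiding the nodes, for which the inner integral tends to zero. Put
\[
Q_n=F_n\cap E^{\eta_n}|_U .
\]
This is a non-empty compact surface with boundary, possibly with nodes.

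Each boundary circle $\gamma$ of $Q_n$ covers a component of $\partial P^{\eta_n}$ with positive degree. So $\int_\gamma\beta$ has a positive lower bound independent of $n$, while $\int_\gamma p^*\lambda_0\to0$. By \eqref{eq-iota}, for large $n$ we get
\begin{equation}\label{eq-action}
\int_\gamma\lambda_M>0\qquad\text{for every boundary circle $\gamma$ of $Q_n$.}
\end{equation}

\smallskip
\emph{Step 3: counting boundary circles.}
Every component of $F_n\setminus Q_n$ meets $S$. Otherwise Stokes' theorem and \eqref{eq-action} would make its area negative. So there are at most $m$ such components.

Project an irreducible component of $Q_n$ to $P^{\eta_n}$ along the horizontal disks. The degree is its intersection number with a horizontal disk, and this is positive by positivity of intersections. So each irreducible component has at least $m$ boundary circles.

Suppose that $Q_n$ has $k$ connected components and $b\ge mk$ boundary circles. These circles cut the tree of spheres $F_n$ into $b+1$ pieces. Hence
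\[
m\ge b+1-k\ge(m-1)k+1 .
\]
This forces $k=1$ and $b=m$. So $Q_n$ is irreducible, it is an embedded sphere with $m$ holes, and each complementary piece contains exactly one point of $S$.

Since $m\ge3$, (V1) and (V4) show that $Q_n\to P^{\eta_n}$ has degree one. Thus $Q_n$ meets each horizontal disk over the relevant $U_j$ once and transversely. So its part in $E^{\epsilon_0}$ is a sheet, contrary to the choice of $F_n$.
\end{proof}

\subsection{A map to the mapping torus}

For $\epsilon\in[\epsilon_0,2\epsilon_0]$ put $G=E^\epsilon|_{D_2}$. Its boundary has the two faces
\[
\partial_vG=E^\epsilon|_{\partial D_2}\cong T_\phi,\qquad \partial_hG=\partial P^\epsilon\times D_2 .
\]

\begin{prop}\label{prop-rigidity}
Let $J$ be admissible and equal to $\check J$ on $K$. Let $\Gamma=f^{-1}(\Sigma)$ be the union of the singular leaves. For every $\epsilon\in[\epsilon_0,2\epsilon_0]$ the following hold.
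\begin{enumerate}
\item All $r$ nodes of $\Gamma$ lie in $G$. The set $\Gamma$ misses $E^\epsilon|_{\{R+1\le|z|\le R+3\}}$.
\item There is a continuous map
\[
\varrho\colon M\setminus(S\cup\Gamma\cup\Int G)\to T_\phi
\]
that sends $\partial_hG\setminus\Gamma$ into $\partial T_\phi$ and has degree $\pm1$ on $\partial_vG$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the horizontal boundary.}
For $x\in\partial P^\epsilon$, the disk $\{x\}\times D_4$ is $J$-holomorphic. Put $f_x(z)=f(x,z)$. By Lemma~\ref{lem-sheet}, $f_x$ is injective on $\bA_4$.

Fix $w\in\bC$. Take a radius less than $R+4$, arbitrarily close to it, whose circle misses $f_x^{-1}(w)$. The map $f_x$ sends this circle to a Jordan curve. By Lemma~\ref{lem-ruling}(4), the enclosed disk has intersection number at most one with $F_w$. By positivity of intersections, $F_w$ meets $\{x\}\times\Int D_4$ at most once, and then transversely at a smooth point. In particular, $f_x$ is a homeomorphism from $\Int D_4$ onto an open topological disk.

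\smallskip
\emph{Step 2: a region bounded by sheets.}
Fix $x_0\in\partial P^\epsilon$. Choose $R'\in(R,R+\frac12)$ such that the boundary of
\[
\Omega\coloneqq f_{x_0}(\{|z|\le R'\})
\]
misses $\Sigma$. Then $\Omega$ is a smooth closed disk. We claim:
\begin{itemize}
\item[(a)] $f(E^\epsilon|_{\{R+1\le|z|\le R+3\}})$ is disjoint from $\Omega$;
\item[(b)] $f(E^\epsilon|_{D_{-2}})\subset\Int\Omega$;
\item[(c)] $\Omega\subset f_x(\Int D_1)$ for every $x\in\partial P^\epsilon$.
\end{itemize}

For (a), the sheet through such a point meets $\{x_0\}\times\bC$ where $R+\frac12<|z|<R+4$. Now use the injectivity of $f_{x_0}$.

The same argument gives $f(E^\epsilon|_{\partial D_{-2}})\subset\Int\Omega$. For each $x\in\partial P^\epsilon$, the Jordan disk $f_x(D_{-2})$ then lies in $\Int\Omega$, because its boundary does. So $f$ maps the whole boundary of $E^\epsilon|_{D_{-2}}$ into $\Int\Omega$. Every leaf through $E^\epsilon|_{D_{-2}}$ meets this boundary, since it is connected and meets $S$. This proves (b).

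For $w\in\partial\Omega$, the sheet in $F_w$ lies over $\Int\bA_1$. So the simply connected open set $f_x(\Int D_1)$ contains $\partial\Omega$, which proves (c).

Now put
\[
Z=G\cap f^{-1}(\Omega),\qquad T=G\cap f^{-1}(\partial\Omega),\qquad H=Z\cap\partial_hG .
\]
By (a), $Z$ is a compact manifold with corners, with boundary $T\cup H$. By (c) and Step~1, the map $(x,z)\mapsto(x,f_x(z))$ identifies $H$ with $\partial P^\epsilon\times\Omega$. By (b) and Lemma~\ref{lem-sheet}, $T$ is the union of the sheets in the leaves over $\partial\Omega$.

For $|z|=R'$, slide the fiber $E^\epsilon|_z$ along horizontal straight segments onto the sheet through $(x_0,z)$. This gives a homeomorphism $T_\phi\cong E^\epsilon|_{\{|z|=R'\}}\to T$, homotopic to the inclusion in $E^\epsilon|_{\bA_2}$. Hence $H_*(E^\epsilon|_{\bA_2},T)=0$. By excision, this group is the direct sum of the relative homology groups of the two sides of $T$. The outer summand is $H_*(G,Z)$, which therefore vanishes. We conclude that
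\begin{equation}\label{eq-chi}
\chi(Z)=\chi(G)=\chi(P)+r .
\end{equation}

\smallskip
\emph{Step 3: locating the nodes.}
For $w\in\Omega$ let $Z_w=Z\cap F_w$. It is a subsurface of $F_w$ with exactly $m$ boundary circles. By the transversality in Step~1, $Z$ is a fiber bundle over the connected set $\Omega\setminus\Sigma$. Its fibers over $\partial\Omega$ are sheets. So for all $w\in\Omega\setminus\Sigma$ we have $Z_w\cong P$, and $F_w\setminus Z_w$ consists of $m$ disks, each containing one point of $S$.

Let $w\in\Omega\cap\Sigma$. By Gromov compactness and Step~1, $Z_w$ is the Hausdorff limit of the nearby fibers of $Z$, so it is connected. If it contains $\nu_w$ nodes, then $\chi(Z_w)=\chi(P)+\nu_w$. Therefore $\chi(Z)=\chi(P)+\sum_w\nu_w$, and \eqref{eq-chi} gives $\sum_w\nu_w=r$.

By Lemma~\ref{lem-ruling}(3), every node of $\Gamma$ lies in $Z$. In particular,
\[
\varnothing\ne\Sigma\subset\Int\Omega .
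\]
Together with (a), this proves (1).

\smallskip
\emph{Step 4: construction of $\varrho$.}
Over the half-open annulus $\bC\setminus\Int\Omega$, the map $f$ is now a sphere bundle with $m$ disjoint sections. Over $f_{x_0}(D_3)\setminus\Int\Omega$, the sheets form a subbundle whose complement consists of disk neighborhoods of these sections. Extend it to a subbundle $\mathcal P$ of the same kind over all of $\bC\setminus\Int\Omega$. Then $\mathcal P\cong T\times[0,\infty)$. By (b) and Lemma~\ref{lem-sheet}, $\mathcal P$ contains $\overline{G\setminus Z}$, and its fiberwise boundary contains $\partial_hG\setminus Z$.

Over $\bC\setminus\Sigma$, the complement of $Z\cup\mathcal P$ in $M\setminus S$ is a bundle whose fiber is a union of $m$ punctured disks. Retract these fiberwise onto their boundary circles. This gives a retraction
\[
M\setminus(S\cup\Gamma\cup\Int Z)\to\mathcal P\cup(H\setminus\Gamma).
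\]
Next project $\mathcal P$ to $T$. Retract $H\setminus\Gamma\cong\partial P^\epsilon\times(\Omega\setminus\Sigma)$ onto $\partial P^\epsilon\times\partial\Omega=\partial T$, by pushing radially away from one point of $\Sigma$. The composite is a retraction onto $T\cong T_\phi$. Let $\varrho$ be its restriction to the complement of $\Int G$.

By construction, $\varrho$ sends $\partial_hG\setminus\Gamma$ into $\partial T$. The region $\overline{G\setminus Z}$ is a cobordism from $T$ to $\partial_vG$, and the retraction sends its horizontal boundary into $\partial T$. So $\varrho$ has degree $\pm1$ on $\partial_vG$.
\end{proof}

\subsection{Stretching the neck}

\begin{proof}[Proof of Theorem~\ref{thm-volume}]
Choose $C$ with $\dBM(X_A,V)<\ln C<\frac12\ln A-c_0$. There are Liouville embeddings
\[
(X_A,C^{-2}\lambda)\hookrightarrow(V,C^{-1}\lambda_V)\hookrightarrow(X_A,\lambda),
\]
each with image in the interior. Their composite restricts to an embedding $\iota$ satisfying \eqref{eq-iota} with $\Lambda=C^2$. We regard $V$ as a subset of $\Int E_{2A}\subset M$ that contains $\iota(E_A)$ in its interior. Let $Y=\partial V$ and $\alpha=C^{-1}\lambda_V|_Y$.

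\smallskip
\emph{Case 1: $\alpha$ is non-degenerate.}
Choose an admissible $J$ that equals $\check J$ on $K$ and is cylindrical on a thin collar of $Y$. Insert a neck $[0,n]\times Y$ in the outer half of the collar. This gives admissible structures $J_n$, all equal to $\check J$ on $K$.

Let $\Gamma_n$ be the union of the singular leaves of $J_n$. It consists of at most $2r$ spheres, of total area at most $ra$, which lie over a fixed compact subset of the base of $\bar p$. We apply SFT compactness \cite{BEHWZ03,CMo05}. After passing to a subsequence, $\Gamma_n$ converges, on compact subsets of the completion of $V$, to the image $\Gamma_\infty$ of a finite energy curve. Let $L$ be the link of simple orbits underlying its ends. By Stokes' theorem, the integral of $\alpha$ over a slice of $\Gamma_n$ in the neck is at most $ra$. So
\begin{equation}\label{eq-period}
\text{the total period of $L$ is at most $ra$.}
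\end{equation}

Fix a large $s$ as in Lemma~\ref{lem-ends}, and put $V_s=V\cup([0,s]\times Y)$. Choose $\epsilon\in(\epsilon_0,2\epsilon_0)$ such that $\Gamma_\infty$ is smooth along $\partial_hG$ and transverse to it. By Proposition~\ref{prop-rigidity}(1), applied with $\epsilon_0$, the curve $\Gamma_\infty$ misses $\partial_vG$.

Remove from $V_s\setminus\Int G$ a thin open regular neighborhood of $\Gamma_\infty$. The result is a compact $4$-manifold $W$ with corners. Its boundary is a closed $3$-manifold, cut by tori into three parts:
\begin{itemize}
\item $Y_0$, the complement in $\partial G$ of a neighborhood of a link in $\Int\partial_hG$;
\item $Y_1$, the exterior of $L_s$ in $\{s\}\times Y$;
\item $Y_2$, the lateral boundary of the neighborhood of $\Gamma_\infty$.
\end{itemize}
The part $Y_2$ is glued from circle bundles over the smooth part of $\Gamma_\infty$ and from the exteriors of the links of its singular points. By \cite{MW95}, these links are those of complex plane curve singularities, so they are iterated torus links. Thus $Y_2$ is a graph manifold, and $\|Y_2\|=0$.

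For large $n$, the compact set $W$ is a subset of $M\setminus(S\cup\Gamma_n\cup\Int G)$. So Proposition~\ref{prop-rigidity}(2) gives a map $\varrho\colon\partial W\to T_\phi$. It sends $\partial Y_0$ into $\partial T_\phi$ and has degree $\pm1$ on $Y_0$. On the other hand, $\varrho_*[\partial W]\in H_3(T_\phi)=0$. Hence
\[
\varrho\colon\bigl(Y_1\cup Y_2,\ \partial(Y_1\cup Y_2)\bigr)\to(T_\phi,\partial T_\phi)
\]
also has degree $\pm1$. By (V1), (V2) and Lemma~\ref{lem-ends},
\[
\|T_\phi\|\le\|Y_1\cup Y_2\|\le\|Y_1\|+\|Y_2\|=\|Y\setminus L_s\|\le\|Y\setminus L\| .
\]

\smallskip
\emph{Case 2: $\alpha$ is arbitrary.}
Choose non-degenerate forms $\alpha_k=e^{g_k}\alpha$ with $g_k\to0$ in $C^\infty$. They are induced on hypersurfaces close to $Y$. For large $k$ these bound Liouville domains that still lie between $\iota(E_A)$ and $E_{2A}$. Case~1 gives links $L_k$ of closed orbits of $\alpha_k$ with $\|Y\setminus L_k\|\ge\|T_\phi\|$. Their total periods are bounded by \eqref{eq-period}. Lemma~\ref{lem-limit} completes the proof.
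\end{proof}

\section{Proof of Theorem~\ref{thm-symmetry}}

\begin{lemma}\label{lem-circle}
If $V\in\mathscr S$, then $\|\partial V\setminus L\|=0$ for every link $L$ of closed Reeb orbits.
\end{lemma}

\begin{proof}
Averaging $\lambda_V$ over the action gives an invariant Liouville form with the same differential. It has the same unparametrized Reeb orbits. So we may assume that the Reeb flow commutes with the circle action. Together they define an action of $\bR\times S^1$ on $\partial V$.

The circle acts non-trivially on each component $Y$ of $\partial V$. Indeed, an isometry of an invariant metric on the connected manifold $V$ that fixes $Y$ pointwise is the identity. After dividing by the kernel, the circle action on the oriented $3$-manifold $Y$ is free away from finitely many circles. These are exceptional orbits or circles of fixed points.

A component of $L$ in $Y$ is either $S^1$-invariant, or lies in a compact two-dimensional orbit of $\bR\times S^1$. Such an orbit is an embedded torus foliated by parallel closed Reeb orbits. Two such tori are equal or disjoint. They miss the $S^1$-invariant components of $L$. They also miss the circles with non-trivial isotropy, because isotropy is constant along each torus.

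Remove disjoint $S^1$-invariant tubular neighborhoods of all these tori and circles. What remains of $Y$ is a circle bundle. The exterior of $L$ in the neighborhood of a torus is the product of a circle and a planar surface. In the neighborhood of a circle it is a solid torus or a thickened torus. Now apply (V2) and (V3).
\end{proof}

\begin{lemma}\label{lem-upper}
In Example~\ref{ex-square}, the distance from $X_A$ to the set of round balls is at most $\frac12\ln A+O(1)$.
\end{lemma}

\begin{proof}
Write $B(b)$ for the closed ball of capacity $b$. The set $E_{\rho_0}$ lies in the star-shaped domain $X_{A_0}$. So there are symplectic embeddings $B(b)\hookrightarrow E_{\rho_0}\hookrightarrow B(b_1)$ for some $b,b_1>0$. By \eqref{eq-Liouville}, the Liouville flow at time $-\ln(4A/\rho_0)$ maps $X_A$ into $E_{\rho_0}$. With $b_2=4b_1/\rho_0$ we obtain
\[
B(b)\hookrightarrow X_A\hookrightarrow B(b_2A).
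\]
These are Liouville embeddings, because their sources are simply connected. Put $C=\sqrt{b_2A/b}$. Then $\frac1CB(bC)\hookrightarrow X_A$ and $\frac1CX_A\hookrightarrow B(bC)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-symmetry}]
By Example~\ref{ex-square} and (V4), we have $\|T_\phi\|>0$. Theorem~\ref{thm-volume} and Lemma~\ref{lem-circle} give $\dBM(X_A,V)\ge\frac12\ln A-c_0$ for all $V\in\mathscr S$ and $A\ge A_0$. Round balls belong to $\mathscr S$, so Lemma~\ref{lem-upper} gives the matching upper bound.
\end{proof}

\section{Proof of Theorem~\ref{thm-entropy}}

The following lemma is a standard consequence of Nielsen--Thurston theory. We give a proof that needs no control of the return map near the boundary of the section.

\begin{lemma}\label{lem-entropy}
Let $\varphi^t$ be a smooth flow on a closed oriented $3$-manifold $Y$ with a Birkhoff section. If $\|Y\setminus L\|>0$ for some link $L$ of closed orbits, then $h_{\rm top}(\varphi^1)>0$.
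\end{lemma}

\begin{proof}
Let $L'$ be the union of $L$ and the boundary orbits of the section. By (V2) and (V3), $\|Y\setminus L'\|\ge\|Y\setminus L\|>0$. Removing $L'$ from the section leaves a surface $B$ of finite type. It is a cross-section of the flow on $Y\setminus L'$. Let $\psi$ be the return map, and let $\tau$ be an upper bound for the return time.

The manifold $Y\setminus L'$ is the mapping torus of $\psi$, and it is not a graph manifold. So the Nielsen--Thurston decomposition of $\psi$ has a pseudo-Anosov component \cite{Thu88}. Hence there are essential simple closed curves $c,c'\subset B$ and $\kappa>1$ such that the geometric intersection number of $\psi^k(c)$ and $c'$ is at least $\kappa^k$ for infinitely many $k$.

Choose a compact annular neighborhood $B'\subset B$ of $c'$. Choose $\delta>0$ so that the flow embeds $B'\times[0,\delta]$. For the above values of $k$, the curve $\psi^k(c)$ crosses $B'$ at least $\kappa^k$ times. So the cylinder swept out by $c$ during the time interval $[0,k\tau+\delta]$ has area at least a constant times $\kappa^k$, counted with multiplicity. This area is at most a constant times
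\[
\int_0^{k\tau+\delta}\operatorname{length}\bigl(\varphi^t(c)\bigr)\,dt .
\]
By Yomdin's theorem \cite{Yom87}, the exponential growth rate of this length is at most $h_{\rm top}(\varphi^1)$. Therefore $h_{\rm top}(\varphi^1)\ge(\ln\kappa)/\tau>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-entropy}]
Suppose that $\dBM(X_A,V)<\frac12\ln A-c_0$. Theorem~\ref{thm-volume} gives a link $L$ of closed Reeb orbits with $\|\partial V\setminus L\|\ge\|T_\phi\|>0$. Apply Theorem~\ref{thm-Birkhoff} and Lemma~\ref{lem-entropy} to a component of $\partial V$ on which this volume is positive. The Reeb flow then has positive topological entropy. Round balls belong to $\mathscr Z$, so Lemma~\ref{lem-upper} gives the last assertion.
\end{proof}

\section{Proof of Theorem~\ref{thm-packing}}

Suppose that two such embeddings have disjoint images. After increasing $\Lambda$ slightly, we may assume that both images lie in $\Int X_A$. Since $e^{-2c_0}A=A/(2a)$, they give disjoint embeddings $\iota_1,\iota_2$ of $E_A$ satisfying \eqref{eq-iota}.

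Let $K_1$ and $K_2$ be the compact sets that Lemma~\ref{lem-sheet} provides for $\iota_1$ and $\iota_2$. Choose an admissible $J$ that equals $(\iota_j)_*\check J$ on $\iota_j(K_j)$ for both $j=1,2$. By Proposition~\ref{prop-rigidity}(1), each of the two images contains all $r\ge1$ nodes of the singular leaves of $J$. This contradicts their disjointness.\qed

\end{document}
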